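\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}

\title{\textbf{A Sharp Pinching Theorem for $Q$-Curvature\\ on Complete Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle the $Q$-curvature counterpart of Hamilton's pinching problem in every dimension. Let $(M^n,g)$ be a complete Riemannian manifold with
\[
R\geqslant0,\qquad Q\geqslant\theta R^2.
\]
If $n=3$ and $\theta>-\frac9{32}$, or if $n=4$ and $\theta>0$, then $M$ is Ricci-flat or compact. Both constants are optimal, as the round cylinders show. If $n\geqslant5$, the conclusion fails for every $\theta$. We assume neither a curvature bound nor a sign of the Ricci curvature, and pinching outside a compact set already forces the ends to be Ricci-flat. In dimension four we also find the exact rate at which the pinching may degenerate as $R\to0$. The proofs use the scalar curvature as a weight for geodesics and for soap bubbles.
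\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$ be a smooth, connected and complete Riemannian manifold of dimension $n\geqslant3$, with Ricci tensor $\Ric$, scalar curvature $R$ and Laplacian $\Delta=\operatorname{div}\nabla$. Put
\[
J=\frac{R}{2(n-1)},\qquad A=\frac{\Ric-Jg}{n-2},\qquad E=A-\frac Jn g.
\]
Branson's $Q$-curvature \cite{Bra85} is
\begin{equation}\label{Q}
Q=-\Delta J+\frac n2J^2-2|A|^2=-\Delta J+\frac{n^2-4}{2n}J^2-2|E|^2 .
\end{equation}
It equals $\frac{n(n^2-4)}8$ on the unit sphere and $\frac{n^2(n-4)}8$ on the cylinder $\mathbb S^{n-1}\times\mathbb R$.

One background of our problem is the Bonnet--Myers theorem. Hamilton conjectured that in dimension three its hypothesis can be made scale invariant: a complete three-manifold with $\Ric\geqslant\varepsilon Rg\geqslant0$, $\varepsilon>0$, is flat or compact. This is now a theorem. A second background is the recent discovery of Jiang--Li--Wang that the $Q$-curvature obeys a Bonnet--Myers theorem of its own: a complete four-manifold with $R\geqslant0$ and $Q\geqslant6$ is compact (see \cite[Theorem 1.1]{JLW26a} and \cite[Section 5]{JLW26b}). Since $Q$ scales like $R^2$, these two facts lead to the following question. \emph{For which $n$ and $\theta$ does
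\begin{equation}\label{pinch}
R\geqslant0,\qquad Q\geqslant\theta R^2
\end{equation}
force a complete $n$-manifold to be Ricci-flat or compact?} Hyperbolic space shows that the sign condition on $R$ is needed.

We answer the question completely. In dimension three the threshold is negative.

\begin{theorem}\label{thm3}
Let $(M^3,g)$ be complete and satisfy \eqref{pinch} with $\theta>-\frac9{32}$. Then either $g$ is flat, or $M$ is compact with finite fundamental group.
\end{theorem}

The constant is optimal because $Q=-\frac9{32}R^2$ on $\mathbb S^2\times\mathbb R$. As a special case, every complete non-compact three-manifold with $R\geqslant0$ and $Q\geqslant0$ is flat.

In dimension four the cylinder has $Q=0$, and the pinching is allowed to degenerate. Given a continuous non-decreasing function $\omega:(0,1]\to(0,\infty)$, set
\[
\varphi(0)=0,\qquad \varphi(r)=r^2\omega(r)\quad(0<r\leqslant1),\qquad \varphi(r)=\omega(1)\quad(r\geqslant1).
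\]

\begin{theorem}\label{thm4}
If
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)}r\,dr=\infty,
\end{equation}
then every complete four-manifold with $R\geqslant0$ and $Q\geqslant\varphi(R)$ is either Ricci-flat, or compact with finite fundamental group. If \eqref{dini} fails, then $\mathbb R^4$ carries a complete metric with $R>0$ and $Q\geqslant\varphi(R)$.
\end{theorem}

For constant $\omega$ the hypothesis reads $Q\geqslant\omega\min\{R^2,1\}$. Thus Theorem \ref{thm4} covers \eqref{pinch} for every $\theta>0$, and it also contains the compactness theorem of Jiang--Li--Wang quoted above. Both of our theorems can be localized at infinity.

\begin{theorem}\label{thmend}
Suppose that the curvature hypotheses of Theorem \ref{thm3}, or those of Theorem \ref{thm4} with \eqref{dini}, hold outside a compact subset of a complete manifold $M$. Then $\Ric=0$ outside a compact subset of $M$.
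\end{theorem}

No such statement survives in higher dimensions.

\begin{theorem}\label{thm5}
For every $n\geqslant5$ and every $\theta$, there is a complete metric on $\mathbb R^n$ with $R>0$ and $Q\geqslant\theta R^2$.
\end{theorem}

Hamilton's conjecture was proved by Ricci flow, through the work of Chen--Zhu \cite{CZ00}, Lott \cite{Lot24}, Deruelle--Schulze--Simon \cite{DSS22} and Lee--Topping \cite{LT22}. Huisken--Koerber \cite{HK24} gave a proof by inverse mean curvature flow under a volume growth assumption. All these works start from $\Ric\geqslant0$, which \eqref{pinch} does not provide.

For the $Q$-curvature, the closed case is much better understood. Chang--Gursky--Yang \cite{CGY02} showed that a closed four-manifold with $R>0$ and $\int Q>0$ is conformal to one with $\Ric>0$. Catino--Djadli \cite{CD10} and Ge--Lin--Wang \cite{GLW10} showed that a closed three-manifold with $R>0$ and $\int\sigma_2(A)>0$ is diffeomorphic to a spherical space form, and this covers $Q\geqslant0$. Bour--Carron \cite{BC15,BC17} obtained optimal integral pinching theorems by controlling the Ricci tensor in a spectral sense. For non-compact manifolds the closest works are \cite{JLW26a} and Li's study \cite{Li26} of fundamental groups of open four-manifolds. To our knowledge, the scale invariant question has not been answered before.

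Our proofs build on several known tools. Comparison along geodesics weighted by a positive supersolution goes back to Fischer-Colbrie \cite{FC85} and Shen--Ye \cite{SY97}; for the resulting volume estimates see Catino--Mastrolia--Roncoroni \cite{CMR24} and Antonelli--Xu \cite{AX24}. We use Gromov's $\mu$-bubbles \cite{Gro23} in the weighted form of Chodosh--Li \cite{CL24}. As in \cite{HK24}, the Gauss--Bonnet formula is applied differently to spheres and to surfaces of higher genus. The main new step is in dimension three. We construct a bubble whose prescribed mean curvature depends on $R$ and $|\nabla\log R|$, so that all its components are spheres, and then show that it is too small to contain a sphere.

Throughout, $C$ and $c$ denote positive constants that may change from line to line. For a hypersurface $\Sigma$ with unit normal $\nu$, we write $\II$ for the second fundamental form, $H=\operatorname{div}_\Sigma\nu$ for the mean curvature, and $f_\nu=\langle\nabla f,\nu\rangle$. By an \emph{end} we mean a connected, non-compact, metrically complete Riemannian manifold $N$ with non-empty compact smooth boundary.

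Section 2 derives a Riccati inequality from the pinching. Section 3 constructs and estimates the soap bubble in dimension three. Section 4 proves the theorems. We first record a dichotomy, which comes from the same use of the strong maximum principle as in Gursky--Malchiodi \cite{GM15}.

\begin{proposition}\label{dich}
Suppose that \eqref{pinch} holds for some real $\theta$ on a connected open set. Then on this set either $\Ric\equiv0$ or $R>0$.
\end{proposition}

\begin{proof}
By \eqref{Q}, $-\Delta J+CJ^2\geqslant2|E|^2$ for some constant $C$. If the non-negative function $J$ vanishes at a point, the strong maximum principle gives $J\equiv0$. The same inequality then gives $E\equiv0$.
\end{proof}

\section{Weighted Ricci Curvature Estimates}

\subsection{Preliminaries}

In this section $N$ is an end of dimension $n\in\{3,4\}$ on which $J>0$. Set
\[
h=\log J,\qquad
\gamma=\begin{cases}1/8,&n=3,\\ 1/2,&n=4,\end{cases}
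\qquad
W(\nu)=\Ric(\nu,\nu)-\gamma\frac{\Delta J}J\quad(|\nu|=1).
\]
When $n=3$ we assume \eqref{pinch} with $\theta>-\frac9{32}$. Since $R=4J$, this means
\begin{equation}\label{eps}
Q\geqslant\Big(\varepsilon-\frac92\Big)J^2,\qquad \varepsilon:=16\theta+\frac92>0.
\end{equation}

\begin{lemma}\label{W}
If $n=4$, then $W(\nu)\geqslant\frac Q{2J}$. If $n=3$, then
\begin{equation}\label{W3}
W(\nu)\geqslant\frac{3\,\Ric(\nu,\nu)^2}{8J}+\frac\varepsilon8J,
\qquad
W(\nu)\geqslant\Ric(\nu,\nu)-\frac23J.
\end{equation}
\end{lemma}

\begin{proof}
Let $e=E(\nu,\nu)$. As $E$ is trace-free, $|E|^2\geqslant\frac n{n-1}e^2$. For $n=4$ we have $\Ric(\nu,\nu)=2e+\frac32J$, and \eqref{Q} gives
\[
W(\nu)\geqslant2e+\frac32J+\frac Q{2J}-\frac34J+\frac{4e^2}{3J}
=\frac Q{2J}+\frac{\Ric(\nu,\nu)^2}{3J}.
\]
For $n=3$ we have $\Ric(\nu,\nu)=e+\frac43J$, and \eqref{Q} and \eqref{eps} give
\[
-\frac{\Delta J}{8J}\geqslant\frac\varepsilon8J-\frac23J+\frac{3e^2}{8J}.
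\]
Both inequalities in \eqref{W3} follow, the first because $e+\frac23J+\frac{3e^2}{8J}=\frac3{8J}\big(e+\frac43J\big)^2$.
\end{proof}

\subsection{A Riccati Identity}

Let $\rho$ be the distance from $\partial N$ in the metric $\bar g=J^{2\gamma}g$, which is not yet known to be complete. The hypersurfaces that are $\bar g$-parallel to $\partial N$ move with normal speed $J^{-\gamma}$ with respect to $g$. All geometric quantities below refer to $g$.

\begin{lemma}\label{ric}
Let a family of hypersurfaces move with normal speed $J^{-\gamma}$, and put $y=H+\gamma h_\nu$. Let a prime denote the derivative in $g$-arclength along a trajectory, and let $dA$ be the area element. Then $(J^\gamma dA)'=y\,J^\gamma dA$ and
\begin{equation}\label{riccati}
y'=-|\II|^2-\gamma Hh_\nu-\gamma|\nabla h|^2-W(\nu).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the first variation of area. Put $f=\gamma h$, so that the speed is $e^{-f}$. The evolution equations for $H$ and $\nu$ give
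\[
H'=\Delta_\Sigma f-|\nabla^\Sigma f|^2-|\II|^2-\Ric(\nu,\nu),
\qquad
(f_\nu)'=\nabla^2f(\nu,\nu)+|\nabla^\Sigma f|^2.
\]
Add these equations and use
\begin{equation}\label{lap}
\Delta_\Sigma f+\nabla^2f(\nu,\nu)+Hf_\nu=\Delta f=\gamma\frac{\Delta J}J-\gamma|\nabla h|^2.\qedhere
\end{equation}
\end{proof}

\subsection{A Minimizing Ray}

The following construction is that of \cite{FC85}.

\begin{lemma}\label{ray}
There is a curve $\alpha:[0,\infty)\to N$, parametrized by $g$-arclength and starting on $\partial N$, such that $\rho(\alpha(s))$ equals the $\bar g$-length of $\alpha|_{[0,s]}$ for every $s$. If $\rho$ is not proper, $\alpha$ can be chosen with finite $\bar g$-length.
\end{lemma}

\begin{proof}
Let $d$ be the $g$-distance from $\partial N$. The sets $\{d\leqslant i\}$ are compact, so there is a $\bar g$-shortest curve $\alpha_i$ from $\partial N$ to $\{d=i\}$. It leaves $\partial N$ orthogonally and has $g$-length at least $i$. In $g$-arclength it solves $\nabla_{\alpha_i'}\alpha_i'=\gamma(\nabla h)^\perp$. Since $\partial N$ is compact, a subsequence converges smoothly on bounded intervals to a curve $\alpha$ with the required minimizing property. If $\{\rho\leqslant r\}$ is non-compact for some $r$, then every $\alpha_i$ has $\bar g$-length at most $r$, and so does $\alpha$.
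\end{proof}

The ray $\alpha$ minimizes for all time, so it contains no focal point of $\partial N$. Hence \eqref{riccati} holds along $\alpha$ for all $s\geqslant0$.

\section{The Soap Bubble Method in Dimension Three}

In this section $N$ is an oriented three-dimensional end with $J>0$ and \eqref{eps}. Thus $\gamma=\frac18$. We use the measure
\[
d\mu=J^{1/4}\,dV_g.
\]

\subsection{Volume Growth}

\begin{lemma}\label{vol}
The function $\rho$ is proper, and $\mu(\{\rho\leqslant r\})\leqslant C(1+r)^{22/7}$ for all $r\geqslant0$.
\end{lemma}

\begin{proof}
Insert $|\II|^2\geqslant H^2/2$, $H=y-\gamma h'$ and $W\geqslant\varepsilon J/8$ into \eqref{riccati}. This gives
\begin{equation}\label{ric3}
y'\leqslant-\frac12y^2-\frac{15}{128}(h')^2-\frac\varepsilon8J.
\end{equation}
Along the ray of Lemma \ref{ray} we have $y\geqslant0$, since otherwise $y$ would reach $-\infty$ in finite time. Multiply \eqref{ric3} by $1+t$ and integrate:
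\[
\frac{15}{128}\int_0^s(1+t)(h')^2\,dt
\leqslant y(0)+\int_0^s\Big(y-\frac{1+t}2y^2\Big)dt
\leqslant y(0)+\frac12\log(1+s).
\]
Since $|h'|\leqslant\frac14(1+t)(h')^2+\frac1{1+t}$, we obtain $|h(\alpha(s))|\leqslant C+3\log(1+s)$. Therefore $J^{1/8}\geqslant c(1+s)^{-3/8}$ along $\alpha$, and $\alpha$ has infinite $\bar g$-length. By Lemma \ref{ray}, $\rho$ is proper.

Every point is now reached by a minimizing $\bar g$-geodesic from $\partial N$. Along such a geodesic, before its cut point, $q=J^{-1/8}y$ satisfies
\[
\frac{dq}{d\rho}=J^{-1/4}\Big(y'-\frac18yh'\Big)
\leqslant-J^{-1/4}\Big(\frac12y^2+\frac18yh'+\frac{15}{128}(h')^2\Big)
\leqslant-\frac7{15}q^2.
\]
Choose $q_0>0$ with $q\leqslant q_0$ on $\partial N$. Then $q\leqslant\big(q_0^{-1}+\frac7{15}\rho\big)^{-1}$. By Lemma \ref{ric}, $q$ is the logarithmic $\rho$-derivative of $J^{1/8}dA$, so this element grows at most like $(1+\rho)^{15/7}$. Integrating $d\mu=J^{1/8}dA\,d\rho$ proves the estimate.
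\end{proof}

\begin{remark}
Inequality \eqref{ric3} alone is not contradictory: for $s\geqslant1$ it holds with $y=1/s$ and $J=1/(4\varepsilon s^2)$. This is why we need surfaces to reach the optimal constant.
\end{remark}

\subsection{Construction of the Bubble}

By Lemma \ref{vol} and the smoothing theorem for Lipschitz functions \cite{GW79}, there is a smooth proper function $\varrho$ on $N$ with
\[
|\varrho-\rho|\leqslant1,\qquad|\nabla\varrho|\leqslant2J^{1/8}.
\]
The metric $(J+|\nabla h|^2)g$ is also complete. Indeed, along a curve of finite length for this metric $h$ is bounded. So $J$ is bounded below there, and the curve has finite $g$-length. Smoothing a multiple of the distance from $\partial N$ in this metric, we obtain a smooth function $\tau$ with
\[
|\nabla\tau|\leqslant(J+|\nabla h|^2)^{1/2},\qquad \tau\to+\infty\ \text{at infinity}.
\]
Fix
\[
\kappa=\min\Big\{\frac1{50},\frac\varepsilon{16}\Big\},\qquad\Lambda=\frac4\kappa,
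\]
and let $L\geqslant2$ be a regular value of $\varrho$. In the rest of this section, $C$ and $c$ do not depend on $L$.

\begin{lemma}\label{z}
There are a regular value $L'>8L$ of $\varrho$ and a smooth function $z$ on $\{L<\varrho<L'\}$ such that
\begin{equation}\label{z1}
z=\frac\Lambda{\varrho-L}\ \ (\varrho\leqslant2L),\qquad
|z|\leqslant\frac{2\Lambda}{\varrho-L}\ \ \Big(\varrho\leqslant\frac{L'}2\Big),\qquad
z=-\frac\Lambda{L'-\varrho}\ \ \Big(\varrho\geqslant\frac{L'}2\Big),
\end{equation}
and, with $y:=J^{1/8}z$,
\begin{equation}\label{z2}
J^{1/8}|\nabla z|\leqslant\frac38|y||\nabla h|+\kappa\big(y^2+|\nabla h|^2+J\big).
\end{equation}
\end{lemma}

\begin{proof}
For constants $k$ and $L'$, consider
\[
z_+=\frac\Lambda{\varrho-L},\qquad z_0=J^{3/8}\Big(k-\frac\kappa2\tau\Big),\qquad z_-=-\frac\Lambda{L'-\varrho}.
\]
Each of these functions satisfies \eqref{z2} with $\kappa/2$ in place of $\kappa$. Indeed,
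\[
J^{1/8}|\nabla z_\pm|\leqslant\frac2\Lambda J^{1/4}z_\pm^2,
\qquad
J^{1/8}|\nabla z_0|\leqslant\frac38|J^{1/8}z_0||\nabla h|+\frac\kappa2J^{1/2}(J+|\nabla h|^2)^{1/2}.
\]
Choose $k$ so large that $z_0>z_+$ on the compact set $\{\varrho=2L\}$. Next choose $L_1>2L$ with $z_0<0$ on $\{\varrho=L_1\}$. Finally, choose a regular value $L'>4L_1$ so large that $z_0<z_-$ on $\{\varrho=L_1\}$.

Let $m_\delta$ be a smooth even convex function with $m_\delta(t)=|t|$ for $|t|\geqslant\delta$. Define $\max_\delta(a,b)$ and $\min_\delta(a,b)$ as $\frac12\big(a+b\pm m_\delta(a-b)\big)$, and put
\[
z=\begin{cases}
z_+,&L<\varrho\leqslant2L,\\
\max_\delta\big(z_-,\min_\delta(z_+,z_0)\big),&2L\leqslant\varrho\leqslant L_1,\\
z_-,&L_1\leqslant\varrho<L'.
\end{cases}
\]
For small $\delta$ the definitions agree near the interfaces, so $z$ is smooth. Property \eqref{z1} holds because $|z_-|\leqslant z_+$ on $\{\varrho\leqslant L'/2\}$. At each point of the compact middle region, $\nabla z$ is a convex combination of the gradients of those functions among $z_+,z_0,z_-$ whose values differ from $z$ by $O(\delta)$. The spare term $\kappa J/2$ is bounded below on this region, so \eqref{z2} holds when $\delta$ is small.
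\end{proof}

Let $U$ be a component of $\{L<\varrho<L'\}$ whose closure meets both levels. Then $\overline U$ is a compact three-manifold with boundary, and $y\to+\infty$ and $y\to-\infty$ at its inner and outer boundary, respectively. Fix a smooth domain $\Omega_0\subset U$ that contains a neighbourhood of the inner boundary and avoids a neighbourhood of the outer one. For sets $\Omega$ of locally finite perimeter with $\Omega\triangle\Omega_0\Subset U$, put
\[
\mathcal A(\Omega)=\int_{\partial^*\Omega\cap U}J^{1/8}\,dA-\int_U(\mathbf 1_\Omega-\mathbf 1_{\Omega_0})\,z\,d\mu .
\]
This is the $\mu$-bubble functional with weight $J^{1/8}$ and prescribed function $y$. We use the following existence theorem \cite[Section 3]{CL24}, \cite[Proposition 2.1]{Zhu21}. On a compact manifold of dimension at most seven, with a smooth positive weight and a smooth prescribed function tending to $\pm\infty$ at the two parts of the boundary, this functional has a minimizer $\Omega$ with $\Omega\triangle\Omega_0\Subset U$, and $\Sigma=\partial\Omega\cap U$ is a smooth closed hypersurface.

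The surface $\Sigma$ is non-empty and oriented. If $\nu$ is the outer normal of $\Omega$, the first variation gives
\begin{equation}\label{EL}
H+\frac18h_\nu=y\qquad\text{on }\Sigma.
\end{equation}

\subsection{Two Integral Estimates}

We estimate the same integral from below and from above.

\begin{proposition}\label{lower}
Every component $S$ of $\Sigma$ is a sphere and satisfies
\[
\int_S|z|^{7/3}J^{1/8}\,dA\geqslant c.
\]
\end{proposition}

\begin{proof}
With $f=\gamma h$, the second variation of $\mathcal A$ gives
\[
\int_S\Big(|\nabla^\Sigma\psi|^2-\big(|\II|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu)+y_\nu\big)\psi^2\Big)e^f\,dA\geqslant0
\]
for every smooth $\psi$. Take $\psi=e^{-f/2}$, and use \eqref{lap} and $y_\nu=J^\gamma z_\nu+\gamma yh_\nu$. The term $\Delta_\Sigma f$ integrates to zero, and we get
\begin{equation}\label{stab}
\int_S\Big(|\II|^2+W(\nu)+\gamma(H+y)h_\nu+\gamma|\nabla h|^2-\frac{\gamma^2}4|\nabla^\Sigma h|^2+J^\gamma z_\nu\Big)dA\leqslant0.
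\end{equation}
By \eqref{EL}, for any constant $\lambda$,
\begin{equation}\label{alg}
\lambda H^2+\gamma(H+y)h_\nu+\gamma h_\nu^2
=\lambda y^2+2(1-\lambda)\gamma yh_\nu+\big(\gamma-(1-\lambda)\gamma^2\big)h_\nu^2.
\end{equation}
We also need the Gauss equation for the curvature $K$ of $S$:
\begin{equation}\label{gauss}
K=2J-\Ric(\nu,\nu)+\frac12\big(H^2-|\II|^2\big).
\end{equation}

The second inequality in \eqref{W3} and \eqref{gauss} give $|\II|^2+W(\nu)\geqslant\frac43J-K+\frac34H^2$. Insert this into \eqref{stab}, and use \eqref{alg} with $\lambda=\frac34$ together with \eqref{z2}. The Gauss--Bonnet formula yields
\[
2\pi\chi(S)\geqslant\int_S\bigg(\Big(\frac34-\kappa\Big)y^2-\frac7{16}|y||\nabla h|+\Big(\frac{31}{256}-\kappa\Big)|\nabla h|^2+\Big(\frac43-\kappa\Big)J\bigg)dA.
\]
Since $\kappa\leqslant\frac1{50}$, we have $4\big(\frac34-\kappa\big)\big(\frac{31}{256}-\kappa\big)>\big(\frac7{16}\big)^2$. The integrand is therefore positive, and $S$ is a sphere.

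Next use $|\II|^2\geqslant H^2/2$ in \eqref{stab}, together with \eqref{z2} and \eqref{alg} for $\lambda=\frac12$. We obtain
\[
\int_S\bigg(\Big(\frac12-\kappa\Big)y^2-\frac12|y||\nabla h|+\Big(\frac{15}{128}-\kappa\Big)|\nabla h|^2+W(\nu)-\kappa J\bigg)dA\leqslant0.
\]
By \eqref{W3}, $\kappa J\leqslant\frac12W(\nu)$. Hence
\[
\int_S\big(|\nabla h|^2+W(\nu)\big)dA\leqslant C\int_Sy^2\,dA.
\]
For every $\delta>0$, Young's inequality gives
\[
y^2=J^{1/7}\big(|z|^{7/3}J^{1/8}\big)^{6/7}\leqslant\delta J+C_\delta|z|^{7/3}J^{1/8}.
\]
As $J\leqslant8W(\nu)/\varepsilon$, a small choice of $\delta$ leads to
\begin{equation}\label{absorb}
\int_S\big(y^2+|\nabla h|^2+W(\nu)\big)dA\leqslant C\int_S|z|^{7/3}J^{1/8}\,dA.
\end{equation}
The first inequality in \eqref{W3} also gives $J+|\Ric(\nu,\nu)|\leqslant CW(\nu)$. By \eqref{gauss} and \eqref{EL},
\[
K\leqslant2J+|\Ric(\nu,\nu)|+\frac14H^2\leqslant C\big(y^2+|\nabla h|^2+W(\nu)\big).
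\]
Since $\int_SK\,dA=4\pi$, the conclusion follows from \eqref{absorb}.
\end{proof}

\begin{proposition}\label{upper}
We have
\[
\int_\Sigma|z|^{7/3}J^{1/8}\,dA\leqslant CL^{-4/21}.
\]
\end{proposition}

\begin{proof}
Choose a smooth $\beta:\mathbb R\to[0,1]$ with $\beta=1$ on $(-\infty,L'/2]$, $\beta=0$ on $[3L'/4,\infty)$ and $|\beta'|\leqslant8/L'$. On $U$, put
\[
\zeta_+=\beta(\varrho)(\varrho-L)^{-7/3},\qquad\zeta_-=\big(1-\beta(\varrho)\big)(L'-\varrho)^{-7/3}.
\]
By \eqref{z1}, $|z|^{7/3}\leqslant C(\zeta_++\zeta_-)$.

For $t>0$ the set $\Omega\cup\{\zeta_+>t\}$ is an admissible competitor. Minimality gives, for almost every $t$,
\[
\int_{\Sigma\cap\{\zeta_+>t\}}J^{1/8}dA
\leqslant\int_{\{\zeta_+=t\}\setminus\Omega}J^{1/8}dA-\int_{\{\zeta_+>t\}\setminus\Omega}z\,d\mu .
\]
Integrate in $t$ and use the coarea formula. Doing the same with the competitors $\Omega\setminus\{\zeta_->t\}$, we arrive at
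\begin{align}
\int_\Sigma\zeta_+J^{1/8}dA&\leqslant\int_{U\setminus\Omega}\big(J^{-1/8}|\nabla\zeta_+|-z\zeta_+\big)d\mu,\label{c1}\\
\int_\Sigma\zeta_-J^{1/8}dA&\leqslant\int_{\Omega}\big(J^{-1/8}|\nabla\zeta_-|+z\zeta_-\big)d\mu.\label{c2}
\end{align}
Where $\varrho\leqslant2L$, the integrand on the right of \eqref{c1} is at most $\big(\frac{14}3-\Lambda\big)(\varrho-L)^{-10/3}\leqslant0$. In the same way, the integrand on the right of \eqref{c2} is non-positive where $\varrho\geqslant3L'/4$. At all remaining points of their supports, \eqref{z1} shows that both integrands are at most $C\varrho^{-10/3}$. Summing over dyadic shells and using Lemma \ref{vol}, we conclude that
\[
\int_\Sigma|z|^{7/3}J^{1/8}dA\leqslant C\int_{\{\varrho\geqslant L\}}\varrho^{-10/3}\,d\mu\leqslant CL^{\frac{22}7-\frac{10}3}=CL^{-4/21}.\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{The Case $n=3$}

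\begin{proposition}\label{end3}
No three-dimensional end satisfies $R>0$ and $Q\geqslant\theta R^2$ with $\theta>-\frac9{32}$.
\end{proposition}

\begin{proof}
Passing to the orientation cover if necessary, we may assume that the end is oriented. Propositions \ref{lower} and \ref{upper} then give $c\leqslant CL^{-4/21}$ for arbitrarily large $L$, which is impossible.
\end{proof}

\subsection{The Case $n=4$}

\begin{proposition}\label{end4}
If \eqref{dini} holds, no four-dimensional end satisfies $R>0$ and $Q\geqslant\varphi(R)$.
\end{proposition}

\begin{proof}
Suppose that such an end exists, and consider the ray $\alpha$ of Lemma \ref{ray}. Here $\gamma=\frac12$. By \eqref{riccati}, Lemma \ref{W} and $|\II|^2\geqslant H^2/3$,
\[
y'-\frac12yh'\leqslant-\frac13H^2-Hh'-\frac34(h')^2-\frac Q{2J}=-\frac13(y+h')^2-\frac Q{2J}.
\]
Introduce the parameter $\sigma=\int_0^sJ^{1/2}$, with range $[0,\sigma_*)$, and denote $d/d\sigma$ by a dot. Put
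\[
Y=J^{-1/2}y,\qquad Z=Y+\dot h,\qquad V=\frac Q{2J^2}\geqslant\frac{18\,\varphi(R)}{R^2}>0.
\]
The preceding inequality and the fact that $\alpha$ has infinite $g$-length become
\begin{equation}\label{ode}
\dot Y\leqslant-\frac13Z^2-V,\qquad\int_0^{\sigma_*}e^{-h/2}\,d\sigma=\infty.
\end{equation}

We first show that $Y>0$. Otherwise, since $Y$ is strictly decreasing, $\eta=-Y$ is positive and increasing on some interval $[\sigma_0,\sigma_*)$. There
\[
\dot h=Z+\eta\geqslant\frac\eta2-\frac{Z^2}{2\eta}\geqslant\frac\eta2-\frac{3\dot\eta}{2\eta}.
\]
Integrating and using $\eta\geqslant\eta(\sigma_0)>0$, we find
\[
e^{-h/2}\leqslant C\eta^{3/4}\exp\Big(-\frac14\int_{\sigma_0}^\sigma\eta\Big)\leqslant C\eta\exp\Big(-\frac14\int_{\sigma_0}^\sigma\eta\Big).
\]
The right-hand side has finite integral, contrary to \eqref{ode}. Thus $0<Y\leqslant Y(0)$, and
\begin{equation}\label{fin}
\int_0^{\sigma_*}\Big(\frac13Z^2+V\Big)d\sigma\leqslant Y(0).
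\end{equation}

Next we show that $R$ is bounded above along $\alpha$. From
\[
\dot h=Z-Y\leqslant\frac{Z^2}{4Y}\leqslant-\frac{3\dot Y}{4Y}
\]
we get $R\leqslant CY^{-3/4}$. At points where $R\geqslant1$, this gives $V\geqslant cR^{-2}\geqslant cY^{3/2}$, and therefore
\[
\dot h\leqslant Z\leqslant\frac{Z^2+Y^{3/2}}{2Y^{3/4}}\leqslant-CY^{-3/4}\dot Y.
\]
The last expression is non-negative on all of $[0,\sigma_*)$, and its integral is at most $4CY(0)^{1/4}$. So the total increase of $h$ on the set $\{R\geqslant1\}$ is finite, and $R$ is bounded above.

Finally, \eqref{fin} and the Cauchy--Schwarz inequality give
\[
|h(\sigma)-h(0)|\leqslant Y(0)\sigma+\big(3Y(0)\sigma\big)^{1/2}.
\]
If $\sigma_*$ were finite, $h$ would be bounded, again contrary to \eqref{ode}. Hence $\sigma_*=\infty$ and $R\geqslant e^{-C(1+\sigma)}$. Since $R$ is bounded above and $\omega$ is non-decreasing, $V\geqslant c\,\omega\big(e^{-C(1+\sigma)}\big)$. By \eqref{dini} the integral of $V$ diverges. This contradicts \eqref{fin}.
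\end{proof}

\subsection{Proofs of Theorem \ref{thm3}, Theorem \ref{thmend} and the First Part of Theorem \ref{thm4}}

Assume the hypotheses of Theorem \ref{thm3}, or those of the first part of Theorem \ref{thm4}, and suppose that $M$ is not Ricci-flat. By Proposition \ref{dich}, $R>0$ on $M$. If $M$ were non-compact, the closure of an unbounded component of the complement of a compact smooth domain would be an end. This is excluded by Proposition \ref{end3} or \ref{end4}. So $M$ is compact. The same argument applies to the universal cover, and hence $\pi_1(M)$ is finite. In dimension three, Ricci-flat metrics are flat.

For Theorem \ref{thmend}, choose a compact smooth domain outside which the hypotheses hold. Its complement has finitely many components. On each unbounded component, Proposition \ref{dich} gives $\Ric\equiv0$ or $R>0$. In the second case that component contains an end with $R>0$, which is again impossible. \qed

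\subsection{Proof of the Second Part of Theorem \ref{thm4}}

Suppose that the integral in \eqref{dini} is finite. Then $\omega(r)\to0$ as $r\to0$, and $\int_1^\infty\omega(1/r)\frac{dr}r<\infty$. We can therefore choose a smooth positive radial function $F$ on $\mathbb R^4$ with
\[
\int_{\mathbb R^4}F\,dx=4\pi^2,\qquad\frac{|x|^4F(x)}{\omega(1/|x|)}\to\infty\quad\text{as }|x|\to\infty.
\]
The measure $dm=F\,dx/(8\pi^2)$ has mass $\frac12$. Consider the normal metric, in the sense of Chang--Qing--Yang \cite{CQY00},
\[
g=e^{2u}|dx|^2,\qquad u(x)=\int\log\frac{|\xi|}{|x-\xi|}\,dm(\xi).
\]
It satisfies $Qe^{4u}=\Delta^2u=F$ and $Re^{2u}=-6(\Delta u+|\nabla u|^2)$, where the derivatives are Euclidean.

Put $I(x)=\int|x-\xi|^{-2}\,dm(\xi)$. Newton's theorem gives $I\leqslant\frac12|x|^{-2}$. Moreover $-\Delta u=2I$, and $|\nabla u|^2\leqslant\frac12I$ by the Cauchy--Schwarz inequality. Hence
\[
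0<9I\leqslant Re^{2u}\leqslant\frac6{|x|^2},\qquad|\nabla u|\leqslant\frac1{2|x|}.
\]
In particular $e^u\geqslant c|x|^{-1/2}$ for $|x|\geqslant1$. So $g$ is complete and $R\leqslant C/|x|$. Also, for some $r_0\geqslant1$,
\[
\frac Q{R^2}\geqslant\frac{|x|^4F}{36}\geqslant\omega\Big(\frac1{|x|}\Big)\qquad\text{for }|x|\geqslant r_0.
\]
Multiplying $g$ by a large constant leaves $Q/R^2$ unchanged and makes $R$ small. After doing so we have $R\leqslant\min\{1,1/|x|\}$ everywhere, and $\omega(R)\leqslant Q/R^2$ on $\{|x|\leqslant r_0\}$. Then $Q\geqslant R^2\omega(R)=\varphi(R)$ on all of $\mathbb R^4$. \qed

\subsection{Proof of Theorem \ref{thm5}: The Case $n\geqslant5$}

Let $w=1+|x|^2$, $a=\frac14$ and $u=1+\delta w^{-a}$ with $\delta>0$. The metric $g=u^{\frac4{n-4}}|dx|^2$ is complete, and
\[
Q=\frac2{n-4}u^{-\frac{n+4}{n-4}}\Delta^2u,\qquad
R=-\frac{4(n-1)}{n-4}u^{-\frac n{n-4}}\Big(\Delta u+\frac2{n-4}\frac{|\nabla u|^2}u\Big).
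\]
Direct differentiation gives
\begin{align*}
-\Delta w^{-a}&=2a(n-2-2a)w^{-a-1}+4a(a+1)w^{-a-2},\\
\Delta^2w^{-a}&=4a(a+1)\Big[(n-2-2a)(n-4-2a)w^{-a-2}\\
&\qquad\qquad\qquad+4(a+2)(n-4-2a)w^{-a-3}+4(a+2)(a+3)w^{-a-4}\Big].
\end{align*}
All coefficients are positive because $n-4-2a>0$. Since $|\nabla u|^2\leqslant C\delta^2w^{-2a-1}$, for small $\delta$ we have
\[
0<R\leqslant C\delta w^{-a-1},\qquad Q\geqslant c\,\delta w^{-a-2},
\]
with $c$ and $C$ depending only on $n$. Thus $Q\geqslant c\,\delta^{-1}R^2$, and it remains to take $\delta$ small. \qed

\end{document}
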